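# Exact density-wave boundaries of the extended Bose-Hubbard ladder in an artificial magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the boundaries of the density-wave lobes for bosons with nearest-neighbour repulsion on a two-leg flux ladder, without a mean-field approximation. The results are proved for small, fixed hopping, for every flux and every half-integer filling, when the on-site repulsion dominates and the rung hopping is less than $\sqrt2$ times the leg hopping. Each boundary is exactly the band edge of a charged domain wall and has a convergent expansion. It is linear in the hopping, and the flux enlarges the lobe only at third order, whereas mean-field theory puts both effects at second order. Just outside a lobe the domain walls form a dilute Fermi sea. We obtain the equation of state and the scaling form of the density-wave correlations, and show that the crystalline order parameter jumps to zero at the boundary. This excludes the predicted continuous transition into a supersolid in this regime.

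## I. Introduction

Optical ladders are the simplest lattices in which cold atoms feel the orbital effect of an artificial magnetic field, and their Meissner and vortex states have been observed [1]. For contact interactions, the insulating phases have been studied by strong-coupling, density-matrix renormalization group (DMRG) and cluster methods [2–4].

Nearest-neighbour repulsion adds density-wave (DW) lobes. Sachdeva, Singh and Busch [5] computed their boundaries with Gutzwiller and cluster mean-field theory. They found that the flux enlarges the lobes, and identified the Gutzwiller boundary as a transition into a supersolid. Recent DMRG work finds flux-induced DW order for hard-core bosons at half filling [6]. Third-order expansions of DW boundaries exist in two and more dimensions, without and with a field [7,8]. They assume that a single added particle or hole triggers a continuous transition.

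In one dimension a different mechanism is expected. Iskin and Freericks [7] remarked that defects in a chain move at first order and destroy the crystal, and they left this case aside. Domain walls appear in numerical studies of doped chains, planes and spin ladders [9–11], and the theory of commensurate-incommensurate transitions treats them as free fermions [12]. The closest rigorous results concern spin chains. They give a convergent expansion for one domain wall [13] and control the low-energy spectrum of the Ising-like XXZ chain [14]. A phase boundary requires more, since one must control any number of walls and exclude bound states and first-order transitions.

Here we do this for the flux ladder, with no cutoff on the occupation numbers. Section II gives the model and the results, and Section III the spectrum of one domain wall, or soliton. The boundaries are derived in Section IV and the state just outside them in Section V. Section VI is a summary, and three appendices contain the longer calculations.

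## II. Extended Bose-Hubbard model on the flux ladder

### A. Hamiltonian and results

On an open or periodic ladder with $L$ rungs and $N$ atoms, the Hamiltonian is

$$
\begin{aligned}
H={}&-J\sum_j\big(e^{-i\alpha}a_j^\dagger a_{j+1}+e^{i\alpha}b_j^\dagger b_{j+1}+\text{h.c.}\big)-K\sum_j\big(a_j^\dagger b_j+\text{h.c.}\big)\\
&+\frac U2\sum_{j,p}n_j^p(n_j^p-1)+V_1\sum_{j,p}n_j^pn_{j+1}^p+V_2\sum_jn_j^an_j^b ,
\end{aligned}\tag{1}
$$

where $p=a,b$ labels the legs. We consider the checkerboard DW with occupations $n+1$ and $n$, for any $n\ge0$, and assume

$$
V_1,V_2>0,\qquad W\equiv2V_1+V_2<U,\qquad K=\gamma J,\quad 0\le\gamma<\sqrt2,\qquad 0<J<J_0 .\tag{2}
$$

This includes the couplings $V_1=V_2=0.2U$, $K=J$ of Ref. [5] at small $J$. The threshold $J_0$ and the positive constants $c,C$ below depend only on $n,U,V_1,V_2,\gamma$.

Let $e(\rho)$ be the ground-state energy per rung for $L\to\infty$ at $\rho$ atoms per rung. It is convex, and its left and right derivatives at $\rho=2n+1$ are the lobe boundaries $\mu_-$ and $\mu_+$. We label the two edges by $s=\pm1$ and set

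$$
\nu=n+1,\qquad \nu_s=\nu+s,\qquad \mu_-^0=n(U+W),\qquad \mu_+^0=\mu_-^0+W .
$$

**Result 1 (boundaries).** At fixed $J$ and any $\alpha$, as $\delta\to0^+$,

$$
e(2n+1+s\delta)=e(2n+1)+s\mu_s\delta+\frac{\pi^2}{3}J_s^*\delta^3+o(\delta^3),\qquad \mu_s=\mu_s^0-s\,\varepsilon_s .\tag{3}
$$

Here $-\varepsilon_s$ is the bottom of the single-soliton band and $J_s^*=\nu J+O(J^2)$ is its effective hopping. The function $\varepsilon_s$ is a convergent power series in $J$, with

$$
\varepsilon_s=2\nu J+\varepsilon_s^\parallel J^2+\varepsilon_s^\perp K^2+O(J^3),\qquad
\frac{\partial\varepsilon_s}{\partial\alpha}=-\big[4\Gamma_sJK^2+O(J^4)\big]\sin2\alpha .\tag{4}
$$

The coefficients, given in Section IV D, do not depend on $\alpha$, and $\Gamma_s>0$.

For the second result let $O_j=(-1)^j(n_j^a-n_j^b)$. Take any sequence of states with $N/L\to2n+1+s\delta$ and $\langle H\rangle/L\to e(2n+1+s\delta)$. This covers ground states and symmetry-broken states. Let $M_\delta$ and $C_\delta(r)$ be any limit points of $L^{-1}\sum_j\langle O_j\rangle$ and $L^{-1}\sum_j\langle O_jO_{j+r}\rangle$.

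**Result 2 (crystalline order).** Inside the lobe, $C_0(r)\to M_*^2$ as $r\to\infty$, with $M_*=1+O(J)$. Outside it,

$$
\lim_{\delta\to0^+,\ \delta r\to\lambda}C_\delta(r)=M_*^2\det(1-2\mathcal S_\lambda),\qquad \lim_{\delta\to0^+}M_\delta=0,\tag{5}
$$

for every $\lambda>0$. Here $\mathcal S_\lambda$ is the operator on $L^2[0,\lambda]$ with kernel $\sin\pi(x-y)/[\pi(x-y)]$.

### B. Atomic limit

Both edges can be treated together. Put $m=\hat n-n$ on each site for $s=-1$, and $m=n+1-\hat n$ for $s=+1$. The step $m\leftrightarrow m+1$ has matrix element $\sqrt{\nu-sm}$. Up to a constant, the diagonal part of $H-\mu_s^0N$ is

$$
H_0=(U-W)\sum_uq(m_u)+\sum_{\langle uv\rangle}V_{uv}\,q(m_u+m_v),\qquad q(m)=\tfrac12m(m-1)\ge0 ,\tag{6}
$$

where $u,v$ run over sites. We write $H_0=\sum_jh_j$, where $h_j\ge0$ contains the leg bonds between rungs $j$ and $j+1$ and half of the terms on each of these rungs. Nonzero values of $h_j$ are at least $c$.

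Call a rung $a$, $b$ or $0$ (empty) if $(m^a,m^b)$ is $(1,0)$, $(0,1)$ or $(0,0)$. For an interval $X$ of $\ell\ge2$ rungs, let $H_X$ be the sum of the $h_j$ inside it, $N_X$ its atom number, and $Z_X=\sum_{j\in X}(1-m_j^a-m_j^b)$. For the whole ladder, $N=(2n+1)L+sZ$. We use three classes of configurations on $X$.

- *Allowed* configurations have $H_X=0$. They are the words in $a,b,0$ without $aa$ or $bb$. Their projector is $P_X$.
- *Simple* configurations are allowed and have at most one empty rung. Their projector is $\Pi_X$.
- The two *perfect* configurations are $abab\ldots$ and $baba\ldots$.

Equation (6) gives

$$
N_X\le C(\ell+H_X),\qquad(1+N_X)^2\le C\ell^2(1+H_X).\tag{7}
$$

It also shows that the number of empty rungs in $X$ differs from $Z_X$ by at most $CH_X$.

It is convenient to work with $H_L=H_0+T$, where now $H_0=\sum_{j=1}^{L-1}h_j$ and $T$ is the hopping that does not touch rungs $1$ and $L$. The omitted terms are bounded below by a linear function of the occupations near the ends. By Eq. (7), they are at least $-C\sqrt L$ in any state of energy $O(L)$. They are $O(1)$ in the trial state used below, whose end rungs have fixed, bounded occupations. They therefore affect neither result.

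## III. Single soliton spectrum

### A. Dressed Hamiltonian

A *local term* on $X$ is an operator on $X$ that conserves $N_X$ and every occupation number on the two end rungs of $X$. Its weighted norm is $\|\Phi_X\|_*=\|\Phi_X(1+N_X)^{-1}\|$. Adding one spectator rung on either side of each hop writes $T$ as a sum of local terms $T_X$.

The model has two symmetries besides translation. One is $\Theta$, the exchange of the legs combined with complex conjugation. The other is the half-turn, the exchange of the legs combined with $j\to-j$.

Appendix A constructs a unitary $\mathcal U$, conserving $N$ and the end rungs of the ladder, such that

$$
\mathcal UH_L\mathcal U^\dagger=H_0+\sum_{X\subset[1,L]}D_X+e_0L+O(1),\qquad e_0=O(J^2).\tag{8}
$$

The $D_X$ are local terms that do not depend on $L$ and respect all three symmetries. Each $D_X$ commutes with $\Pi_X$, annihilates the perfect configurations, and obeys

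$$
\|D_X\|_*\le CJe^{-2\ell},\qquad\|P_X(D_X-T_X)P_X\|\le CJ^2e^{-2\ell}.\tag{9}
$$

Thus the perfect configurations and the allowed ones with a single empty rung are decoupled exactly. From now on states refer to this dressed frame.

### B. Soliton band

An empty rung in the pattern $a0a$ is the ordinary particle or hole defect, and it cannot move at first order. An empty rung in the pattern $a0b$ or $b0a$ separates the two checkerboards, and we call it a *soliton*. It slides at first order by the move $a0ba\leftrightarrow ab0a$, or by the same move with $a$ and $b$ exchanged.

Let $t(x,y)$ be the matrix of $\sum_XD_X$ between the positions of one soliton on the infinite ladder. For a position $x$ of type $a0b$, put $t_u=t(x,x+u)$. The half-turn about $x$ gives $t_u=t_{-u}$. Translation combined with $\Theta$ shows that the amplitudes from a position of type $b0a$ are $\bar t_u$. Hermiticity then makes $t_u$ real for even $u$. Define

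$$
\varepsilon_s=\Big|\sum_{u\text{ odd}}t_u\Big|-\sum_{u\text{ even}}t_u .\tag{10}
$$

We now fix the gauge in two steps. First, the phases $\exp[\pm i\alpha\sum_jj(m_j^a-m_j^b)]$ make all leg hops real and negative. The odd sum in Eq. (10) is then $-2\nu J+O(J^2)$. Second, we multiply each configuration by $\exp[i\theta(\#a0b-\#b0a)]$, choosing $\theta=O(J)$ so that this sum is exactly real. On one soliton, each step only multiplies all odd $t_u$ by a common phase.

Let $\Lambda_R$ be the operator with Fourier symbol $(2-2\cos kR)/R^2$, and write

$$
t+\varepsilon_s=\nu J\Lambda_1+\eta .\tag{11}
$$

The amplitudes $\eta_u$ are even in $u$, are $O(J^2e^{-|u|})$, and sum to zero. Set $J_s^*=\nu J-\frac12\sum_uu^2\,\mathrm{Re}\,\eta_u$.

The real part of $\eta$ has symbol $(J_s^*-\nu J)\Lambda_1+O(J^2\Lambda_1^2)$. The imaginary part alternates in sign with $x$, so it couples $k$ to $k+\pi$. It involves only odd $u$, so its amplitude has double zeros at $k=0$ and $k=\pi$ and is at most $CJ^2\Lambda_1(k)\Lambda_1(k+\pi)$. By the Cauchy-Schwarz inequality,

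$$
\pm\,(t+\varepsilon_s-J_s^*\Lambda_1)\le CJ^2\Lambda_1^2 .\tag{12}
$$

Near its bottom the band is therefore $-\varepsilon_s+J_s^*k^2$, for every flux.

## IV. Density-wave phase boundaries

We measure the energy from the soliton threshold, through the operator

$$
\mathcal E=H_0+\sum_XD_X+\varepsilon_sZ .
$$

Equation (3) says that its minimum at $Z=\delta L$ is $\frac{\pi^2}{3}J_s^*\delta^3+o(\delta^3)$ per rung.

Sliding one soliton as far as it can go, with everything else fixed, produces a *track* of configurations with positions $x_1\le x\le x_2$. Every pair of a configuration and one of its solitons lies in exactly one track. A state restricted to a track is a function $f(x)$, which we extend by zero. We use the following quantities.

- The *depth* of a soliton is $d=\min(x-x_1,x_2-x)$. Other empty rungs have $d=0$.
- $Z_0$ is the number of empty rungs, and $\mathcal C$ is the number of those with $d=0$.
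- $\|\nabla f\|^2=\sum_{x_1\le x<x_2}|f(x+1)-f(x)|^2$, and $\mathcal G$ is its sum over all tracks.

### A. Repulsion between solitons at first order

Consider the allowed configurations on a segment whose end rungs are frozen. Let $F$ be the hopping projected onto them, with leg amplitude $-\nu J$ and rung amplitudes of modulus $\nu K$. We show that

$$
\langle F+2\nu JZ_0\rangle\ge\nu J\mathcal G+cJ\langle\mathcal C\rangle-CJ .\tag{13}
$$

Number the letters $a,b$ on the interior rungs from left to right. Hopping preserves their order, so $F=\sum_iF_i$, where $F_i$ moves the $i$th letter. Let $G_i$ be the number of empty interior rungs between its two neighbours. An end rung serves as the neighbour of the first and of the last letter. Each empty rung is counted at most twice, so $\sum_iG_i\le2Z_0$.

With the other letters fixed, $F_i$ describes one particle in a box of $G_i+1$ rungs. Each neighbouring letter blocks one corner site of the box. Phases cannot raise the norm above its zero-flux value, which is bounded as follows.

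| $G_i$ | Bound on $\lVert F_i\rVert/\nu J$ |
|---|---|
| $0$ | $0$ |
| $1$ | $1$ if the neighbours are on the same leg, otherwise $0$ |
| $2$ | $\sqrt{2+\gamma^2}$ if they are on the same leg, otherwise $\frac12(\gamma+\sqrt{\gamma^2+4})$ |
| $3$ | $\max(2,\frac32+\gamma)$ |
| $\ge4$ | $2+\gamma$ |

For $G_i=2$ the box is a three-armed star or a four-site path. For $G_i=3$ it is a plaquette with two pendant sites, and the bound is the Schur test with weight $1$ on the plaquette and $\frac12$ on the pendant sites.

The box with $G_i=1$ and neighbours on the same leg is exactly one step of a track. There $F_i+\nu JG_i$ contributes $\nu J|f(x+1)-f(x)|^2$. In every other case $\gamma<\sqrt2$ gives $F_i+\nu JG_i\ge cJG_i$. At most two boxes border an empty end rung, and they obey this last bound up to $-CJ$.

An empty rung that lies in two boxes of the track type has $d\ge1$. Every other empty rung contributes at least $cJ$, through a box of another type or through $2Z_0-\sum_iG_i$. This proves Eq. (13).

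### B. Lower bound to all orders

We first separate the configurations that are not allowed. Put $P_X'=P_X-\Pi_X$. Since $D_X$ commutes with $\Pi_X$,

$$
D_X-P_XD_XP_X=(1-P_X)D_X(1-P_X)+\big[(1-P_X)D_XP_X'+\text{h.c.}\big].
$$

By Eqs. (7) and (9), the first term is at least $-CJ\ell e^{-2\ell}H_X$. By Cauchy-Schwarz, the bracket is at least $-ce^{-\ell}(1-P_X)-CJ^2e^{-2\ell}P_X'$, where $c$ can be chosen small. Hence

$$
\mathcal E\ge\tfrac12H_0+\sum_X\big(P_XD_XP_X-CJ^2e^{-2\ell}P_X'\big)+\varepsilon_sZ_0 .\tag{14}
$$

The right side commutes with every $h_j$. Cutting the bonds with $h_j>0$ leaves at most $1+CH_0$ pieces. Each is a single rung or an allowed segment with frozen ends. We apply Eq. (13) to each allowed piece, and absorb the errors $-CJ$ in $\frac14H_0$ plus a constant.

By Eq. (9) and $\theta=O(J)$, what remains of $P_XD_XP_X$ after subtracting its part of $F$ has norm at most $CJ^2e^{-2\ell}$. It conserves the number of empty rungs in $X$ and vanishes if there are none. There are three other cases.

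1. *Two or more empty rungs.* Each has depth less than $\ell$. These terms, and the $P_X'$ terms in Eq. (14), cost at most $CJ^2e^{-d}$ per empty rung.
2. *One empty rung that is not a soliton.* It stays so, because the ends of $X$ are frozen. These terms cost at most $CJ^2\mathcal C$.
3. *One soliton.* The term acts within its track. Together with $\varepsilon_s-2\nu J$, these terms give $\langle f,\eta f\rangle$, except that the intervals reaching beyond $[x_1-1,x_2+1]$ are missing. Such an interval is longer than the depth of any track position in it, so the error is at most $CJ^2\sum_xe^{-d(x)}|f(x)|^2$.

For small $J$ we obtain

$$
\langle\mathcal E\rangle+C\ge\tfrac14\langle H_0\rangle+cJ\langle\mathcal C\rangle+\sum_{\rm tracks}\Big[\nu J\|\nabla f\|^2+\langle f,\eta f\rangle-CJ^2\sum_xe^{-d(x)}|f(x)|^2\Big].\tag{15}
$$

Hardy's inequality states that $\sum_{x\ge1}|f(x)-f(0)|^2/x^2\le4\sum_{x\ge1}|f(x)-f(x-1)|^2$. Applied from both ends of a track, it gives

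$$
\sum_x\frac{|f(x)|^2}{(1+d(x))^2}\le C\big(\|\nabla f\|^2+|f(x_1)|^2+|f(x_2)|^2\big).\tag{16}
$$

By Eq. (12), $|\langle f,\eta f\rangle|$ is at most $CJ^2$ times the same bracket. The end values sum to at most $2\langle\mathcal C\rangle$. All the $O(J^2)$ terms in Eq. (15) can therefore be absorbed, and in every state

$$
\langle\mathcal E\rangle+C\ge\tfrac14\langle H_0\rangle+cJ\,\mathcal G+cJ\Big\langle\sum_{\rm empty\ rungs}(1+d)^{-2}\Big\rangle .\tag{17}
$$

In particular $\mathcal E\ge-C$ at every density. No gas of bound states and no phase-separated state can undercut the single-soliton threshold.

### C. Upper bound

Take an integer $R\approx\delta^{-1/2}$. Consider the ground state of $Z$ free fermions, at positions $y_1<\dots<y_Z$, on an open chain of $L-(Z+1)R$ sites. As in Girardeau's mapping [15], we use its amplitudes for solitons at $x_i=y_i+iR$ in an otherwise alternating word.

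In this state $H_0=0$ and all depths are at least $R-1$. The decomposition of Section IV B and Eq. (12) give

$$
\langle\mathcal E\rangle\le\sum_{\rm tracks}\big[J_s^*\langle f,\Lambda_1f\rangle+CJ^2\|\Lambda_1f\|^2\big]+Ce^{-R}Z .
$$

The sum of $\langle f,\Lambda_1f\rangle$ is the free-fermion kinetic energy, $\frac{\pi^2}{3}\delta^3L\,[1+O(R\delta)]$.

In the sum of $\|\Lambda_1f\|^2$, the points inside the support of $f$ contribute $O(\delta^5L)$. The two points bordering the support contribute twice the mean number of adjacent fermion pairs, up to $O(1)$. By Wick's theorem this number is $O(\delta^4L)$. Thus

$$
\limsup_{L\to\infty}\ \min\,\langle\mathcal E\rangle/L\le\tfrac{\pi^2}{3}J_s^*\delta^3+o(\delta^3).\tag{18}
$$

At $\delta=0$ a perfect configuration has $\mathcal E=0$. Equations (17) and (18) therefore prove $\mu_s=\mu_s^0-s\varepsilon_s$. The matching lower bound on the cubic term follows in Section V A.

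### D. Dependence on hopping and flux

Define

$$
g(\varphi,V)=\frac{\nu^2}{\varphi-V}+\frac{\nu^2-1}{2U-\varphi-V}.
$$

Appendix B gives the coefficients in Eq. (4) as

$$
\begin{aligned}
\varepsilon_s^\parallel&=\frac{2\nu^2}{V_2}+\frac{\nu^2-1}{U-V_1}+\sum_\pm\frac{2\nu\nu_s}{U-V_1\pm V_2}+2g(V_1+V_2,V_1)-6g(W,V_1),\\
\varepsilon_s^\perp&=\frac{2\nu\nu_s}{U-V_2}+2g(V_1+V_2,V_2)-3g(W,V_2),\\
\Gamma_s&=\nu\left[\frac{\nu^2}{V_1^2}+\frac{2\nu\nu_s}{U-V_1-V_2}\Big(\frac1{V_1}+\frac1{U-V_2}\Big)+\frac{\nu_s^2}{(U-V_2)^2}\right].
\end{aligned}\tag{19}
$$

For the first lobe at $U=1$, $V_1=V_2=0.2$ and $K=J$, this gives

$$
\mu_-=2J+\tfrac{15}{2}J^2+O(J^3),\qquad\mu_+=0.6-2J-\tfrac{139}{6}J^2+O(J^3),
$$

with $\Gamma_-=25$ and $\Gamma_+=875/12$.

For fixed $\gamma>0$ and small $J$, both edges move strictly outwards as $\alpha$ goes from $0$ to $\pi/2$. This proves the enlargement predicted in Ref. [5], but the orders differ. The Gutzwiller boundaries leave $\mu_s^0$ quadratically in $J$, with a flux-dependent coefficient. The true boundaries leave it linearly, and the flux first enters at order $JK^2$.

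Some restriction on $K/J$ is necessary. Leave every second rung empty and put the others in the bonding state $(a+b)/\sqrt2$. This undressed state has $Z=L/2$ and $\langle H_L\rangle=-\nu KL/2+O(1)$. By Eq. (A3), the minimum at $Z=0$ is $e_0L+O(1)$ for any fixed $\gamma$. Convexity then forces the edge to shift by at least $\nu K-O(J^2)$, which exceeds the soliton value when $\gamma>2$.

## V. Soliton liquid outside the lobes

Consider states as in Result 2. In this section $J$ is fixed and constants may depend on it. The limit $L\to\infty$ is taken first, and $o(\cdot)$ refers to $\delta\to0$. Equations (17) and (18) give

$$
\langle H_0\rangle+\mathcal G+\Big\langle\sum_{\rm empty\ rungs}(1+d)^{-2}\Big\rangle\le C\delta^3L .\tag{20}
$$

The soliton density is therefore $\delta+O(\delta^3)$, and all other defects have density $O(\delta^3)$.

### A. Fermi sea and equation of state

We first sharpen the lower bound. For even $R$ one has $\Lambda_R\le\sin^2k=\Lambda_1-\frac14\Lambda_1^2$, so Eq. (12) implies

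$$
\eta\ge(J_s^*-\nu J)\Lambda_R-CJ^2(\Lambda_1-\Lambda_R).
$$

To each window $[x,x+R]$ assign

$$
u_x=R^{-2}|f(x+R)-f(x)|^2,\qquad v_x=R^{-1}\sum_{y=x}^{x+R-1}|f(y+1)-f(y)|^2\ge u_x .
$$

These sum to $\langle f,\Lambda_Rf\rangle$ and $\langle f,\Lambda_1f\rangle$. Call a window *deep* if it lies in the track with $d\ge R$ throughout, and let $\mathcal G_R$ be the sum of $u_x$ over all deep windows of all tracks.

In Eq. (15), a deep window contributes at least $J_s^*u_x+(\nu J-CJ^2)(v_x-u_x)\ge J_s^*u_x$. The other windows supply at least $\frac12\nu J|f(y+1)-f(y)|^2$ for each step of the track that touches a point with $d<R$, at a cost of $CJ^2$ times the end values. By Hardy's inequality these steps, together with $cJ\langle\mathcal C\rangle$, absorb the terms $e^{-d}$ with $d<R$. Hence

$$
\langle\mathcal E\rangle+C\ge J_s^*\mathcal G_R-Ce^{-R}\langle Z_0\rangle .\tag{21}
$$

Next we introduce fermions, using the squeezed-space idea [16]. Map each configuration to $|Y\rangle\otimes|w\rangle$. Here $Y$ is the set of soliton positions, read as a fermionic Fock state, and $w$ is the sequence of rungs left after deleting the solitons. The map is injective, so it defines an isometry. Sliding a soliton changes neither $w$ nor the rest of $Y$.

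Let $c_x$ be the fermion operators and $\mathcal T_R=R^{-2}\sum_{x\in\mathbb Z}(c_{x+R}-c_x)^\dagger(c_{x+R}-c_x)$. Its expectation is a sum of squared differences of two amplitudes. If the moved soliton has $d\ge2R$ in either of them, both belong to one deep window and carry the same fermionic sign. Otherwise we use $|z-z'|^2\le2|z|^2+2|z'|^2$. For all $R\ge1$ this gives

$$
\langle\mathcal T_R\rangle\le\mathcal G_R+4R^{-2}\langle\mathcal N_R\rangle,\tag{22}
$$

where $\mathcal N_R$ counts the solitons with $d<2R$. In particular, $\langle\mathcal T_1\rangle\le C\delta^3L$.

The sum of $R^{-2}\langle\mathcal N_R\rangle$ over all powers of two is at most $C\delta^3L$, by Eq. (20). Some power of two between $\delta^{-1/3}$ and $\delta^{-2/3}$ therefore has $R^{-2}\langle\mathcal N_R\rangle\le C\delta^3L/|\ln\delta|$. For this $R$, Eqs. (21) and (22) give

$$
J_s^*\int\frac{dk}{2\pi}\,\Lambda_R(k)\,n(k)\le\frac{\langle\mathcal E\rangle}{L}+o(\delta^3),\qquad n(k)=\frac1L\sum_{x,y}e^{ik(x-y)}\langle c_x^\dagger c_y\rangle .\tag{23}
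$$

The Pauli principle gives $0\le n(k)\le1$. By the bound on $\mathcal T_1$, momenta with $|k|>\delta^{5/6}$ carry a total weight $O(\delta^{4/3})$. For the remaining momenta, $\Lambda_R=k^2[1+o(1)]$.

Let $n_F$ be the indicator function of $|k|\le\pi\delta$. Since $n$ and $n_F$ have the same weight up to $o(\delta)$, Eq. (23) becomes

$$
\frac{\pi^2}{3}\delta^3+\int_{|k|\le\delta^{5/6}}\frac{dk}{2\pi}\,\big|k^2-\pi^2\delta^2\big|\,\big|n-n_F\big|\le\frac{\langle\mathcal E\rangle}{J_s^*L}+o(\delta^3).
$$

Together with Eq. (18), this completes the proof of Eq. (3). By convexity, the density leaves the plateau as $\delta\simeq\pi^{-1}\sqrt{|\mu-\mu_s|/J_s^*}$. The integral must also be $o(\delta^3)$, so the solitons fill a Fermi sea:

$$
\int dk\,|n(k)-n_F(k)|=o(\delta).\tag{24}
$$

### B. Density-wave correlations

In the perfect configurations $O_j=\pm1$, and the sign flips across each soliton. Appendix C shows that, as $r\to\infty$ with $\delta r$ bounded, $C_\delta(r)$ approaches $M_*^2$ times the mean parity of the number of solitons on $r$ consecutive rungs. At $\delta=0$ this parity is one. For $\delta\to0^+$, the same appendix shows that Eq. (24) fixes it to its free-fermion value, $\det(1-2\mathcal S_\lambda)$. This proves the statements on $C_\delta$ in Result 2.

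The eigenvalues $\sigma$ of $\mathcal S_\lambda$ lie in $[0,1]$, where $|1-2\sigma|\le e^{-2\sigma(1-\sigma)}$. Moreover,

$$
\mathrm{tr}(\mathcal S_\lambda-\mathcal S_\lambda^2)=\int_0^\lambda dx\int_{y\notin[0,\lambda]}dy\,\frac{\sin^2\pi(x-y)}{\pi^2(x-y)^2}
$$

diverges logarithmically with $\lambda$. The determinant therefore tends to zero as $\lambda\to\infty$.

Now average $O_j$ over windows of $\lambda/\delta$ rungs and apply Cauchy-Schwarz. Since $C_\delta$ is uniformly bounded by Eqs. (7) and (20),

$$
\limsup_{\delta\to0^+}M_\delta^2\le\frac{M_*^2}{\lambda^2}\int_0^\lambda\!\!\int_0^\lambda dx\,dy\,\det(1-2\mathcal S_{|x-y|}).
$$

Letting $\lambda\to\infty$ gives $M_\delta\to0$. At a continuous transition into a checkerboard supersolid, the order parameter would instead approach $M_*$.

## VI. Summary and outlook

At small hopping, the DW lobes of the flux ladder are bounded exactly by the threshold for creating solitons. The boundaries have convergent expansions, and the flux widens the lobes monotonically, starting at order $JK^2$. Across a boundary the density is continuous, while the crystalline order parameter drops from nearly one to zero. The scaling function in Eq. (5) has no adjustable parameter and could be measured with a quantum gas microscope.

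The results have definite limits. We have not estimated $J_0$, and the method does not reach the tips of the lobes. We have shown that $M_\delta$ vanishes as $\delta\to0$, but not that it is identically zero at fixed $\delta$. The cases $W\ge U$ and $V_1V_2=0$ are not covered, so the supersolid found by cluster mean-field theory at $V_2=0$ [5] is not tested here. The soliton formula holds for $K<\sqrt2J$ and fails for $K>2J$, and the point at which the mechanism changes remains open.

## Appendix A: Construction of the dressing transformation

We iterate local Schrieffer-Wolff rotations, in the tradition of Refs. [14,17,18]. The relative bound (A3) adapts an argument of Ref. [18]. The additional points here are the unbounded occupations and the exact decoupling of the one-defect sector. Nothing in this appendix requires $\gamma<\sqrt2$.

**Splitting a term.** The commutator of local terms on overlapping intervals $X$ and $Y$ is a local term on $X\cup Y$. We split each $\Theta$-invariant local term as $\Phi_X=\omega_X+B_X+D_X$, where

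$$
B_X=(1-\Pi_X)\Phi_X\Pi_X+\Pi_X\Phi_X(1-\Pi_X).
$$

Each perfect configuration is an eigenvector of $\Phi_X-B_X$, because $N_X$ and the end rungs are conserved. The two eigenvalues agree by $\Theta$ symmetry, and $\omega_X$ is their common value. Then $D_X$ commutes with $\Pi_X$ and annihilates both perfect configurations. The quantities $|\omega_X|$, $\|B_X\|$ and $\|D_X\|_*$ are at most $C\ell\|\Phi_X\|_*$.

An allowed configuration with the same $N_X$ as a simple one is itself simple. Hence $H_X\ge c$ on the range of $B_X\Pi_X$, and we can define the local term

$$
S_X=H_X^{-1}B_X\Pi_X-\Pi_XB_XH_X^{-1},\qquad[S_X,H_0]=-B_X,\qquad\|S_X\|\le C\|B_X\| .
$$

**One step.** Omitting the subscript for sums over $X$, we have

$$
e^S(H_0+D+B)e^{-S}=H_0+D+[S,D]+\mathcal R,\qquad
\mathcal R=\sum_{r\ge2}\frac{\mathrm{ad}_S^rD}{r!}+\sum_{r\ge1}\frac{r\,\mathrm{ad}_S^rB}{(r+1)!}.\tag{A1}
$$

We split the terms of $[S,D]+\mathcal R$ and repeat. The iteration starts from the splitting of $T$.

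For a translation-invariant family, write $\Phi_\ell$ for the term of length $\ell$, and put

$$
\|\Phi\|_\kappa=\sum_\ell e^{\kappa\ell}\|\Phi_\ell\|_*,\qquad\beta=\sum_\ell e^{\kappa\ell}\|B_\ell\|,\qquad\Delta=\sum_\ell\ell^2e^{\kappa\ell}\|D_\ell\|_* .
$$

Number conservation gives $\|[S_X,\Phi_Y]\|_*\le2\|S_X\|\,\|\Phi_Y\|_*$. Two intervals overlap in fewer than $\ell+\ell'$ relative positions. Hence $\|[S,\Phi]\|_{\kappa-\zeta}\le C\beta\zeta^{-1}\|\Phi\|_\kappa$. Using this $r$ times with loss $\zeta/r$ gives

$$
\|\mathrm{ad}_S^r\Phi\|_{\kappa-\zeta}\le r!\,(C\beta/\zeta)^r\|\Phi\|_\kappa .\tag{A2}
$$

Convergence requires a bound without the factor $1/\zeta$ on the $B$ part of $[S,D]$. We consider $[S_X,D_Y]$ for $Y$ of length $\ell'$.

*Intervals $Y\subset X$.* Divide those of length $\ell'$ into $\ell'$ families of disjoint intervals. Let $w_Y$ be the diagonal operator equal to $0$ if $Y$ is perfect and to $1+N_Y$ otherwise. Within a family all the $w_Y$ commute with all the $D_Y$. Decomposing into joint eigenspaces gives $\|\sum D_Y\psi\|\le\|D_{\ell'}\|_*\|\sum w_Y\psi\|$.

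An imperfect interval contains an empty rung or a bond with $h_j>0$. So $\sum w_Y\le C\ell'(H_X+|Z_X|)$, and

$$
\Big\|\sum_{Y\subset X}D_Y\psi\Big\|\le C\Delta\,\big\|(H_X+|Z_X|)\psi\big\| .\tag{A3}
$$

The term $S_X$ acts only where $Z_X$ is $0$ or $1$, and its denominator cancels $H_X$. Therefore $\|[S_X,\sum_{Y\subset X}D_Y]\Pi_X\|\le C\Delta\|B_X\|$.

*Other intervals meeting $X$.* Each contains an end rung of $X$, so there are at most $2\ell'$ of them. On the range of $S_X\Pi_{X\cup Y}$ we have $H_{X\cup Y}=H_X$, and hence $N_Y\le C(\ell'+H_X)$. The denominator again cancels $H_X$, giving

$$
\|[S_X,D_Y]\Pi_{X\cup Y}\|\le C\ell'\|D_Y\|_*\|B_X\| .
$$

The same bounds hold with the projector on the left. Thus $[S,D]$ contributes at most $C\beta\Delta$ to the new $\beta$.

**Convergence.** Start at $\kappa=4$ and lose $\zeta_i=(i+1)^{-2}$ in step $i$, so that $\kappa$ stays above $2$. Half of each loss is used in Eq. (A2), and half pays for the powers of $\ell$ in the splitting and in $\Delta$. As long as $\Delta_i\le1$ and $\beta_i\le c\zeta_i$,

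$$
\beta_{i+1}\le C\beta_i\Delta_i+C\zeta_i^{-5}\beta_i^2 .
$$

The change of $D$, in the norm defining $\Delta_{i+1}$, is at most $C\zeta_i^{-5}\beta_i(\beta_i+\Delta_i)$. The constants $\omega_X$ obey the same bound.

Initially $\beta_0,\Delta_0\le C|J|$. For small $|J|$, induction gives $\beta_i\le2^{-i}\beta_0$ and $\Delta_i\le C|J|$. The total changes of $D$ and of the constants are $O(J^2)$. At the start $\omega_X=0$ and $P_XD_XP_X=P_XT_XP_X$, so Eq. (9) follows.

A nested commutator lies in $[1,L]$ exactly when all its factors do. The construction therefore restricts to the finite ladder. There each sector of fixed $N$ is finite dimensional, and the product of the rotations converges to $\mathcal U$. Every step respects the symmetries, which proves Eq. (8).

**Analyticity and observables.** The estimates do not use hermiticity. They hold for complex $J$ and $|\mathrm{Im}\,\alpha|\le1$, where the two eigenvalues defining $\omega_X$ agree by analytic continuation. All amplitudes are therefore analytic. The modulus in Eq. (10) is the square root of the product of the odd sums for $a0b$ and $b0a$. This product is $4\nu^2J^2[1+O(J)]$, so $\varepsilon_s$ is analytic as well.

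The estimate (A2) also applies to a single observable. It gives a sum of local terms,

$$
\mathcal UO_j\mathcal U^\dagger=\sum_{j\in X\subset[1,L]}O_{j,X},\qquad\sum_Xe^{2\ell}\|O_{j,X}\|_*\le C .\tag{A4}
$$

The terms are odd under $\Theta$, and their sum differs from $O_j$ by $O(J)$ in this norm.

## Appendix B: Strong-coupling coefficients

A term of order $J^r$ in Appendix A spans at most $4r$ rungs. To any fixed order, Eq. (8) thus also holds on a long ring with an odd number of rungs, where every allowed state with $Z=1$ is a soliton. The Taylor coefficients of $-\varepsilon_s$ follow from ordinary degenerate perturbation theory on this ring, after subtracting $e_0L$.

**Second order.** Let $\varphi_v=\sum_wV_{vw}m_w$. Moving one unit of $m$ from $u$ to $v$ costs

$$
U(m_v-m_u+1)+\varphi_v-\varphi_u-V_{uv}.
$$

A bond between a site with $m=1$ and a site with $m=0$ and field $\varphi$ thus lowers the energy by $g(\varphi,V_{uv})$ times the squared hopping. In the perfect DW, $\varphi=W$.

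Place the soliton at rung $0$, with $m=1$ on the sites $a_{-1}$ and $b_1$. Then $\varphi=V_1$ on $a_0$ and $b_0$, and $\varphi=V_1+V_2$ on $a_1$ and $b_{-1}$. Six leg bonds and three rungs are altered.

| Bonds | Energy gain per bond, divided by the squared hopping |
|---|---|
| $a_{-1}a_0$, $b_0b_1$ | $(\nu^2-1)/(2U-2V_1)$, excluding the resonant hop |
| $a_0a_1$, $b_{-1}b_0$ | $\sum_\pm\nu\nu_s/(U-V_1\pm V_2)$ |
| $a_1a_2$, $b_{-2}b_{-1}$ | $g(V_1+V_2,V_1)$ |
| rung $0$ | $2\nu\nu_s/(U-V_2)$ |
| rungs $\pm1$ | $g(V_1+V_2,V_2)$ |

The soliton can also jump by two rungs, through $a_2\to a_1$ followed by $b_1\to b_0$. This has amplitude $-\nu^2J^2/V_2$ in each direction and carries no flux phase. Adding these terms and subtracting the DW values of the nine bonds gives $\varepsilon_s^\parallel$ and $\varepsilon_s^\perp$.

**Flux dependence.** In the gauge with real leg hops, a three-hop process can depend on the flux only if it uses two different rungs. The only such process replaces $b_1\to b_0$ by the three hops (1) $b_1\to a_1$, (2) $a_1\to a_0$ and (3) $a_0\to b_0$. Put $E_1=V_1$, $E_2=U-V_1-V_2$ and $E_3=U-V_2$.

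| Order of the hops | Product of matrix elements | Denominator |
|---|---|---|
| 123 | $\nu^3$ | $E_1^2$ |
| 132, 213 | $\nu^2\nu_s$ | $E_1E_2$ |
| 231, 312 | $\nu^2\nu_s$ | $E_2E_3$ |
| 321 | $\nu\nu_s^2$ | $E_3^2$ |

The six orderings sum to $\Gamma_s$. They add $-\Gamma_sJK^2e^{\pm2i\alpha}$ to the sliding amplitude, and hence $2\Gamma_sJK^2\cos2\alpha$ to $\varepsilon_s$.

The boundary is even in $\alpha$ by complex conjugation. It has period $\pi$ by the gauge transformation $(-1)^j$ on rung $j$. The derivative of the analytic $O(J^4)$ remainder thus vanishes at all multiples of $\pi/2$, and it is $O(J^4)\sin2\alpha$. This proves Eq. (4).

## Appendix C: Correlations and soliton parity

All expectations in this appendix are averaged over the position $j$.

**Removing the dressing.** Truncate Eq. (A4) at length $\ell_0$. By Eqs. (7) and (20), this changes $C_\delta(r)$ by at most $Ce^{-\ell_0}$.

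For $r>2\ell_0$, let $\Omega$ project onto configurations that are perfect within distance $\ell_0$ of both $j$ and $j+r$. Then $\langle1-\Omega\rangle\le C\ell_0\delta$. Inserting $\Omega$ on both sides of the truncated product costs at most $C(\ell_0)\sqrt\delta$. This follows from Cauchy-Schwarz for the cross terms, and from the second bound in Eq. (7) for the term with $1-\Omega$ on both sides.

A truncated observable conserves the ends of its window and is odd under $\Theta$. Between perfect configurations it therefore equals $O_j$ times a number. As $\ell_0\to\infty$ this number converges, and its limit defines $M_*=1+O(J)$.

Finally, $O_jO_{j+r}$ equals the parity of the number of solitons between the two rungs, unless another defect lies there. That has probability at most $Cr\delta^3$. Taking $\ell_0\to\infty$ last gives the reduction used in Section V B.

**Evaluating the parity.** Let $\Psi$ be the fermionic image of the state, and let $P_F$ project onto $|k|\le\pi\delta$. Take a normalized orbital $\chi$ on the $r$ rungs, translated along with $j$. Since $|\hat\chi(k)|^2\le r$, Eq. (24) gives

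$$
\|c((1-P_F)\chi)\Psi\|^2+\|c^\dagger(P_F\chi)\Psi\|^2=\int\frac{dk}{2\pi}|\hat\chi|^2\,|n-n_F|\le r\,o(\delta)=o(1).
$$

Both operators on the left annihilate the Fermi sea. By normal ordering, any fixed polynomial in the operators of such orbitals has its Fermi-sea expectation, up to $o(1)$.

Use the orbitals $\chi_l(x)=r^{-1/2}e^{2\pi ilx/r}$ with $-r/2<l\le r/2$. The parity is $\prod_l[1-2c^\dagger(\chi_l)c(\chi_l)]$. Dropping the factors with $|l|>l_0$ changes its expectation by at most twice the total occupation of those orbitals.

In the Fermi sea this occupation is at most $C\lambda/l_0$ for $l_0>\lambda$, because $|\hat\chi_l(k)|^2\le Cr/l^2$ for $|k|\le\pi\delta$. In $\Psi$ it is the same up to $o(1)$, since both the total number and the retained occupations agree up to $o(1)$.

Letting $\delta\to0$ and then $l_0\to\infty$, the parity has the same limit as in the Fermi sea. There Wick's theorem gives the $r\times r$ determinant

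$$
\det\Big[\delta_{xy}-\frac{2\sin\pi\delta(x-y)}{\pi(x-y)}\Big],
$$

which is the free-fermion string correlator studied in Ref. [16]. Its expansion in principal minors converges term by term to the Fredholm series of $\det(1-2\mathcal S_\lambda)$, and Hadamard's inequality justifies exchanging the sum and the limit.
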